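\documentclass[10pt,a4paper]{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bH{\mathbf{H}}
\newcommand\bT{\mathbf{T}}
\newcommand\proj{\mathrm{proj}}
\renewcommand\phi{\varphi}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Isomorphisms of unitary forms of Kac-Moody groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isomorphism problem for unitary forms of irreducible, non-spherical, $2$-spherical Kac-Moody groups over arbitrary fields, with a mild condition on the root datum in affine type. Over infinite fields the solution covers all subgroups of finite index. Examples over every finite field show that $2$-sphericity cannot be omitted.
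\end{abstract}

\section{Introduction}

Isomorphisms of split Kac-Moody groups are described in \cite{Cap}, \cite{CM05}, \cite{CM06}, and those of $2$-spherical almost split groups in characteristic zero in \cite{Hai}. Unitary forms have been treated for two kinds of field extensions: for $\mathbb{C}/\mathbb{R}$ by Caprace \cite[Chapter 8]{Cap}, and for $\F_{q^2}/\F_q$ by Gramlich and Mars \cite{GM}.

We allow every separable quadratic extension, so the forms may be isotropic or anisotropic. Over infinite fields we also allow subgroups of finite index. The terminology is explained in Section \ref{basics}.

\medskip\noindent{\bf Main Result.}
{\em Let $E/F$ and $E'/F'$ be separable quadratic field extensions, let $G$ and $G'$ be split Kac-Moody groups of irreducible non-spherical type over $E$ and $E'$, and let $K$ and $K'$ be unitary forms of them. For a group of affine type over a field that is not locally finite, assume that the simple roots are linearly independent. Let $\Gamma\le K$ and $\Gamma'\le K'$ have finite index, where $\Gamma=K$ if $F$ is finite and $\Gamma'=K'$ if $F'$ is finite.

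For every isomorphism $\phi:\Gamma\to\Gamma'$ the following hold.
\begin{enumerate}
\item To each Phan apartment $\Sigma$ there correspond a Phan apartment $\Sigma'$ and an isomorphism $\iota:W(\Sigma)\to W(\Sigma')$, mapping reflections onto reflections, such that $\phi(\Gamma_R)=\Gamma'_{R'}$ for all spherical residues $R$, $R'$ meeting $\Sigma$, $\Sigma'$ with $\iota(W_R)=W_{R'}$.
\item If $G$ is $2$-spherical, then $E/F\cong E'/F'$, and there is an isomorphism of twin buildings $\psi:\Delta\to\Delta'$ with $\psi\theta=\theta'\psi$ which induces $\phi$ in the following sense. If $|F|\ge3$, then
\[ \psi(kx)=\phi(k)\psi(x)\qquad\text{for all } k\in\Gamma,\ x\in\Delta, \]
and this determines $\psi$. If $|F|=2$, the equation holds for all $k$ in the group generated by the fundamental torus and the fundamental rank one subgroups.
\end{enumerate}}

\medskip\noindent{\bf Corollary (Strong rigidity).}
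{\em If $G$ is $2$-spherical, then the adjoint groups $G_{\rm ad}$ and $G'_{\rm ad}$ are isomorphic. If moreover $|F|\ge3$, then $\phi$ extends, modulo centres, to an isomorphism $G_{\rm ad}\to G'_{\rm ad}$.}

\medskip
The Main Result of \cite{GM} asserts, for finite fields and all non-spherical types, that $\phi$ permutes the fundamental rank one subgroups up to an inner automorphism, and strong rigidity is stated there as a corollary. In that generality both assertions are false: Proposition \ref{counter} gives a counterexample for every $q$. What survives for all irreducible types is the correspondence between the sets of \emph{all} rank one subgroups \cite[Proposition 4.2]{GM}, which part (i) extends to arbitrary fields. Part (ii) establishes the first assertion for irreducible $2$-spherical types and all $q$, and the Corollary establishes strong rigidity, modulo centres, for these types and $q\ge3$.

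Section \ref{basics} fixes notation. Part (i) is proved for locally finite fields in Section \ref{locfin}, following the strategy of \cite{CM06} and \cite{GM}, and for all other fields in Section \ref{tori}. The use of regular and singular subgroups of tori there goes back to \cite{CM05} and \cite{Cap}; for algebraic groups split by a quadratic extension compare \cite{Wei}. Section \ref{flipflop} deals with the flipflop system and contains the counterexample. The proof is completed in Section \ref{isos}.

Three questions about $2$-spherical groups are left open: whether the equation in (ii) holds on all of $K$ when $F=\F_2$; whether proper subgroups of finite index may be allowed over finite fields in indefinite type; and whether the assumption on affine root data is needed.

\section{Basics}\label{basics}

Let $a\mapsto\bar a$ be the non-trivial automorphism of $E/F$ and let $E^1=\{a\in E\mid a\bar a=1\}$. A field is \emph{locally finite} if it is algebraic over a finite field. Let $G$ be the group of $E$-points of the Tits functor \cite{Tits} of a Kac-Moody root datum with cocharacter lattice $Y$, simple roots $\alpha_s$ and simple coroots $\alpha_s^\vee$, $s\in S$. Let $T=Y\otimes E^*$ be its fundamental torus. By a root we mean a real root. The Weyl group $W$ is infinite and irreducible. Hence it has no non-trivial finite normal subgroup, each root has an infinite orbit, and no non-trivial element normalises $S$. The group $G$ is \emph{$2$-spherical} if $st$ has finite order for all $s,t\in S$.

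\begin{defi}[Unitary form]
Choose $\varepsilon_s\in F^*$ for $s\in S$. Let $\theta$ be the involution of $G$ given on the simple root groups and on $T$ by
\[ \theta(x_{\pm\alpha_s}(a))=x_{\mp\alpha_s}(-\varepsilon_s^{\pm1}\bar a),\qquad \theta(y\otimes a)=y\otimes\bar a^{-1}. \]
Its group of fixed points $K$ is a \emph{unitary form} of $G$. The \emph{fundamental torus} is $T_K=T\cap K$. The \emph{fundamental rank one subgroup} $K_s$ is the image of the fixed group of $\theta$ on the copy of $\mathrm{SL}_2(E)$ belonging to $s$.
\end{defi}

The forms in \cite{Cap} and \cite{GM} are those with all $\varepsilon_s=1$. The involution $\theta$ interchanges the halves of the twin building $\Delta=(\Delta_+,\Delta_-,\delta_*)$ of $G$; see \cite{AB} for twin buildings. Chambers and residues are taken in $\Delta_+$ unless they are written as images under $\theta$. Isomorphisms of twin buildings preserve signs but may permute types.

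\begin{defi}[Flipflop system]
The \emph{codistance} of a chamber $c$ is $\delta_*(c,\theta c)$. It equals its own inverse, and its length is the \emph{height} of $c$. Chambers of height $0$ are \emph{Phan chambers}, and they form the \emph{flipflop system} $\Delta_\theta$. A \emph{Phan residue} is a spherical residue containing a Phan chamber. For $c\in\Delta_\theta$, the \emph{Phan apartment} $\Sigma(c)$ is the positive half of the twin apartment spanned by $c$ and $\theta c$.
\end{defi}

Every chamber $d$ of $\Sigma=\Sigma(c)$ is a Phan chamber with $\Sigma(d)=\Sigma$. We write $W(\Sigma)\cong W$ for the group of type-preserving automorphisms of $\Sigma$. If a spherical residue $R$ meets $\Sigma$, then $W_R$ is its stabiliser in $W(\Sigma)$ and $\Phi_R$ is the root system of $W_R$. Further, $\Gamma_R$ is the stabiliser of $R$ in $\Gamma$, and $N_\Sigma$ that of $\Sigma$. All chambers of $\Sigma$ have the same stabiliser $T_\Sigma$ in $\Gamma$.

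The Davis realisation of $\Delta_+$ is a finite-dimensional $\mathrm{CAT}(0)$ complex \cite{Dav}, so each finite subgroup of $G$ stabilises a spherical residue. We shall use the following standard facts; see \cite[Chapters 6 and 10]{Rem} and \cite[Section 3]{CM06}.

\begin{itemize}
\item[(A)] For a spherical residue $R$, the group $G_R\cap G_{\theta R}$ consists of the $E$-points of a connected linear algebraic group $\bH_R$, generated by a conjugate of $T$ and finitely many root groups. Its maximal tori are self-centralising. The involution $\theta$ defines an $F$-structure on it, with $K_R=\bH_R(F)$. Its unipotent radical is trivial if and only if $R$ is opposite $\theta R$. If $R$ is a chamber, the dimension of the unipotent radical is the height of $R$.
\item[(B)] If $R$ meets a Phan apartment $\Sigma$, then $\bH_R$ is reductive, splits over $E$, and depends only on $W_R$. Its building over $E$ is $R$, with Galois action $\theta_R=\proj_R\circ\theta$. For a chamber of $\Sigma$ it is a torus whose group of $F$-points is $Y\otimes E^1$.
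\item[(C)] Let $Z\le T$. If no root is trivial on $Z$, then $Z$ fixes only the chambers of the fundamental apartment. If an element of $B_\pm wB_\pm$ centralises $Z$, then $w$ fixes $Z$ pointwise. Both statements follow from the Bruhat decomposition.
\end{itemize}

\begin{lemma}\label{panel}
Let $P$ be an $s$-panel, and let $w$ be the shortest element of the double coset $\delta_*(P,\theta P)$. Every chamber of $P$ is either \emph{low}, of codistance $w$, or \emph{high}, of codistance $sws$ if $sw\ne ws$ and $sw$ if $sw=ws$. If $F=\F_q$, there are $1$ or $q+1$ high chambers. If $F$ is infinite, there are infinitely many low chambers.
\end{lemma}
\begin{proof}
We have $w=w^{-1}$. If $sw\ne ws$, then $\proj_P(\theta P)$ is a single chamber. It has codistance $sws$, and all others have codistance $w$. If $sw=ws$, then $\proj_P\circ\theta$ is a semilinear involution of the projective line $P$. Its fixed points have codistance $sw$ and the other chambers have codistance $w$. The fixed set is empty or a subline over $F$, and it is a subline if $F$ is finite.
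\end{proof}

So a chamber of codistance $v$ is high in its $s$-panel if and only if $\ell(sv)<\ell(v)$. In a residue $R$ of type $J$ we can therefore descend from any chamber, through chambers of strictly decreasing height, to one whose codistance has no descent in $J$. That codistance is the shortest element $w_R$ of $\delta_*(R,\theta R)$. In particular, a spherical residue $R$ is a Phan residue if and only if it is opposite $\theta R$. If $F$ is finite, then the height is unbounded, since every chamber is low in some panel.

\begin{lemma}\label{stab}
Let $R$ be a spherical residue meeting the Phan apartment $\Sigma$.
\begin{enumerate}
\item The chambers fixed by $T_\Sigma$ are those of $\Sigma$. Hence $N_\Sigma=N_\Gamma(T_\Sigma)$.
\item $\Gamma_R$ lies in no proper parabolic subgroup of $\bH_R$.
\item $\Gamma_R$ stabilises a spherical residue $Q$ if and only if $Q$ meets $\Sigma$ and $W_R\le W_Q$.
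\item If $F$ is locally finite, then $N_\Sigma/T_\Sigma=W(\Sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each root $\alpha$, the group $\Gamma$ contains $\alpha^\vee\otimes\lambda$ for some $\lambda\in E^1$ with $\lambda^2\neq1$. So (i) follows from (C).

If $F$ is locally finite, then the norm is surjective. Each rank one subgroup is then an image of $\mathrm{SU}_2\cong\mathrm{SL}_2(F)$ and contains a representative of its reflection. It lies in $\Gamma$, because for infinite $F$ it has no proper subgroup of finite index. This gives (iv).

For finite $F$, the only parabolic subgroups of $\bH_R$ containing $T_\Sigma$ are those of the apartment $\Sigma\cap R$, and (iv) gives (ii). For infinite $F$, the group $\Gamma_R$ is Zariski dense in $\bH_R$ by \cite[18.3]{Bor}.

Suppose that $\Gamma_R$ stabilises $Q$. Then $T_\Sigma$ fixes $\proj_Q c$ for $c\in\Sigma$, so $Q$ meets $\Sigma$. If some wall of $R$ did not cut $Q$, then for a panel $P\subseteq R$ on this wall $\Gamma_P$ would fix the chamber $\proj_PQ$, contrary to (ii). The converse in (iii) follows from (B).
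\end{proof}

For a semisimple $k$-group $\bH$, let $\bH(k)^+$ be the group generated by the $k$-points of the unipotent radicals of its parabolic $k$-subgroups.

\begin{thm}[Borel--Tits, Steinberg]\label{BT}
Let $\bH$, $\bH'$ be absolutely simple adjoint groups over fields $k$, $k'$, with $\bH$ isotropic.
\begin{enumerate}
\item {\rm\cite[Theorem (A)]{BT73}} Let $k$, $k'$ be infinite and $\bH(k)^+\le L\le\bH(k)$. A homomorphism $L\to\bH'(k')$ under which $\bH(k)^+$ has dense image is induced by a unique field embedding $\gamma:k\to k'$ and a unique $k'$-isogeny $\beta:{}^\gamma\bH\to\bH'$ with non-zero differential.
\item {\rm\cite[Sections 2.2 and 2.5]{GLS}} Let $k$, $k'$ be finite of the same characteristic. Then every isomorphism $\bH(k)^+\to\bH'(k')^+$ is induced by a field isomorphism and a $k'$-isogeny.
\end{enumerate}
\end{thm}

\begin{cor}\label{local}
Let $R$, $R'$ be Phan residues of positive rank with $\phi(\Gamma_R)=\Gamma'_{R'}$. Assume one of the following.
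\begin{itemize}
\item[(a)] $F$ and $F'$ are locally finite of the same characteristic $p$.
\item[(b)] $F$ and $F'$ are infinite, $R$ and $R'$ are irreducible, the adjoint group of $\bH_R$ is isotropic, and $\phi(\Gamma_c)=\Gamma'_{c'}$ for some Phan chambers $c\in R$, $c'\in R'$.
\end{itemize}
Then $E/F\cong E'/F'$, and there is a $\phi$-equivariant isomorphism $R\to R'$ which carries $\theta_R$ to $\theta_{R'}$.
\end{cor}
\begin{proof}
The simple factors $\bH_i$ of the adjoint group of $\bH_R$ are absolutely simple, because $\theta$ acts on the roots as $-1$. They are isotropic in both cases. The image $L$ of $\Gamma_R$ in $\prod\bH_i(F)$ contains $L^+=\prod\bH_i(F)^+$; for infinite $F$ this holds because the factors are infinite simple groups. As $L^+$ has trivial centraliser, $L$ is $\Gamma_R$ modulo its centre. The same description holds for the image $L'$ of $\Gamma'_{R'}$, in case (b) by density. So $\phi$ induces an isomorphism $L\to L'$.

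In case (a), the group $L^+$ is generated by the $p$-elements of $L$. Its factors are centreless and directly indecomposable, so $\phi$ maps them onto the corresponding factors of $L'^+$. In case (b), the image of $L^+$ is a non-trivial normal subgroup of the dense group $L'$, and so is dense. Thus Theorem \ref{BT} applies to each factor.

For infinite fields it applies to the inverse map as well. Uniqueness then shows that $\gamma$ is bijective, and that $\beta$ is an isomorphism unless $F$ is perfect. In all cases we obtain a Galois-equivariant bijection between the groups of points over separable closures, which preserves parabolic subgroups. The field isomorphism extends to $E\to E'$. In case (a) the quadratic extension is unique. In case (b), $E$ and $E'$ are the splitting fields of the closures of the images of $\Gamma_c$ and $\Gamma'_{c'}$.

By (B) we obtain an isomorphism $R\to R'$ compatible with the Galois actions. It is equivariant for $L^+$, hence for $L$, since $L^+$ is normal with trivial centraliser.
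\end{proof}

\section{On maximal locally finite subgroups}\label{locfin}

In this section $F$ and $F'$ are locally finite, of characteristics $p$ and $p'$. The stabilisers of spherical residues are then locally finite groups.

\begin{lemma}\label{char}
We have $p=p'$.
\end{lemma}
\begin{proof}
Suppose not. By (A), there is an $n$ such that every finite $p$-subgroup of $K'$ embeds in $\mathrm{GL}_n(E')$. This bounds the rank of its elementary abelian $p$-subgroups, so $F$ is finite. By symmetry $F'$ is finite too, and the finite $p$-subgroups of $K'$ have bounded order. But the stabiliser in $K$ of a chamber of height $h$ has a subgroup of order $|F|^h$, and $h$ is unbounded.
\end{proof}

\begin{prop}\label{maximal}
If $R$ is a maximal Phan residue, then $\phi(\Gamma_R)=\Gamma'_{R'}$ for a maximal Phan residue $R'$.
\end{prop}
\begin{proof}
By Lemma \ref{stab}(ii), and since flag varieties are Noetherian, some finite subgroup $H\le\Gamma_R$ lies in no proper parabolic subgroup of $\bH_R$. It stabilises no proper subresidue of $R$, and $R$ is maximal spherical. So $R$ is an isolated point of the fixed set of $H$ in the Davis realisation. That set is convex, so $R$ is its only point. Consequently every locally finite subgroup of $\Gamma$ containing $H$ lies in $\Gamma_R$. In particular, $\Gamma_R$ is a maximal locally finite subgroup.

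Let $R'$ be a maximal spherical residue stabilised by $\phi(H)$. Then $\Gamma'_{R'}\le\phi(\Gamma_R)$. If $R'$ were not a Phan residue, then by (A) the group $\Gamma'_{R'}$ would have a non-trivial normal $p$-subgroup. Its preimage would be a non-trivial unipotent subgroup of $\bH_R$ normalised by $H$. By \cite{BT71}, the normaliser of such a subgroup lies in a proper parabolic subgroup, a contradiction. So $R'$ is a Phan residue, $\Gamma'_{R'}$ is maximal locally finite, and equality holds.
\end{proof}

\begin{cor}\label{parti}
Part {\rm(i)} of the Main Result holds for locally finite fields. Moreover, $E/F\cong E'/F'$ for all types.
\end{cor}
\begin{proof}
For each maximal spherical residue $R$ meeting $\Sigma$, Proposition \ref{maximal} and Corollary \ref{local} give an equivariant isomorphism $g:R\to R'$. It preserves Phan chambers, as these are the chambers opposite their image under $\theta_R$. Thus $\phi(\Gamma_Q)=\Gamma'_{g(Q)}$ for all residues $Q\subseteq R$. In particular $\phi(T_\Sigma)=T_{\Sigma'}$ for a Phan apartment $\Sigma'$, which by Lemma \ref{stab}(i) does not depend on $R$.

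By Lemma \ref{stab}(iv), $\phi$ induces an isomorphism $\iota:W(\Sigma)\to W(\Sigma')$. If $Q$ meets $\Sigma$, then $W_Q$ is the image of $N_\Sigma\cap\Gamma_Q$, so $\iota(W_Q)=W_{g(Q)}$. Taking panels for $Q$, and using symmetry, we see that $\iota$ maps reflections onto reflections. Now (B) completes the proof.
\end{proof}

\section{On maximal tori}\label{tori}

In this section $F$ is not locally finite. We fix a Phan apartment $\Sigma$ and put $M=\phi(T_\Sigma)$. The rank of an abelian group means its torsion-free rank.

\begin{lemma}\label{rank}
Let $\mathbf B$ be a torus over a field $k$ that is not locally finite, and let $\chi$ be a non-trivial character of $\mathbf B$ over $\bar k$. Then $\chi(\mathbf B(k))$ has infinite rank. In particular, $E^1$ has infinite rank.
\end{lemma}
\begin{proof}
We may assume that $k$ is finitely generated. Let $L=k(\omega)$ be a finite Galois splitting field and $y$ a cocharacter with $\langle\chi,y\rangle\ne0$. For $x\in k\setminus\{\omega\}$, the element $b(x)=\prod_\sigma(\sigma y)(x-\sigma\omega)$, where $\sigma$ runs through $\mathrm{Gal}(L/k)$, lies in $\mathbf B(k)$.

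Fix a normal affine model of $L$ of finite type over $\mathbb Z$. By Chebotarev's theorem, every dense open subset has closed points that split completely over $k$. Hence infinitely many prime divisors $v$ satisfy $v(x-\omega)>0$ for some $x\in k$. For almost all of them $v(x-\sigma\omega)=0$ whenever $\sigma\ne1$, and then $v(\chi(b(x)))\ne0$. A subgroup of $L^*$ of finite rank is annihilated by almost all $v$.
\end{proof}

For a spherical residue $R$ meeting $\Sigma$, let $Z_R$ be the subgroup of $T_\Sigma$ on which all roots in $\Phi_R$ are trivial. If $R$ is a panel on the wall of $\alpha$, we also write $Z_\alpha$.

\begin{lemma}\label{cent}
\begin{enumerate}
\item There is $y_R\in Y$ with stabiliser $W_R$ on which exactly the roots in $\Phi_R$ vanish. If $R$ is a panel, then no other root vanishes anywhere on some neighbourhood of $y_R$ in $Y\otimes\mathbb R$.
\item $C_\Gamma(Z_R)=\Gamma_R$.
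\item $N_\Sigma/T_\Sigma$ has finite index in $W(\Sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is $y\in Y$ with $\langle\alpha_s,y\rangle>0$ for all $s$. In indefinite type this is \cite[Theorem 4.3]{Kac}, and in affine type it follows from our assumption. If $R$ is the fundamental residue of type $J$, put $y_R=\sum_{w\in W_J}wy$. Then $\langle\alpha_s,y_R\rangle$ is zero for $s\in J$ and positive otherwise, which gives the first claim of (i). If $J=\{s\}$, then $\alpha_t$ and $s\alpha_t$ are positive near $y_R$ for all $t\neq s$, which gives the second.

The group $Z_R$ is central in $\bH_R$ and contains $y_R\otimes\lambda$ for some $\lambda$ of infinite order. So (C) gives (ii).

On the root groups of $\Sigma$, the involution $\theta$ is given by the formulae of its definition, with possibly different $\varepsilon_s\in F^*$. Let $\mathcal E$ be the group generated by these scalars. On the group generated by the standard lifts of the simple reflections, $n\mapsto n^{-1}\theta(n)$ is a crossed homomorphism into $Y\otimes\mathcal E$. This module is finite modulo squares. So $n^{-1}\theta(n)=u^2$, with $u\in Y\otimes\mathcal E$, for all $n$ in a subgroup of finite index. As $\theta(u)=u^{-1}$, we have $nu\in K$. This proves (iii).
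\end{proof}

\begin{prop}\label{torus}
The field $F'$ is not locally finite, and $M=\Gamma'\cap\bT(F')$ for a maximal $F'$-torus $\bT$ of some group $\bH_Q$.
\end{prop}
\begin{proof}
Automorphisms of the Davis realisation are semisimple, with a discrete set of translation lengths \cite{Bri}. A finitely generated abelian group of automorphisms therefore acts as a discrete group of translations on some flat \cite[Chapter II.7]{BH}. Hence $M$ has finite rank modulo its subgroup of elliptic elements.

Let $y_1,\dots,y_n$ be a basis of $Y$. By Lemma \ref{rank} there are multiplicatively independent $\lambda_i\in E^1$ such that $t=\prod y_i\otimes\lambda_i$ lies in $T_\Sigma$ and $h=\phi(t)$ is elliptic. As $W$ acts faithfully on $Y$, fact (C) shows that $C_{\Gamma'}(h^m)=M$ for all $m\ge1$. The element $h$ has infinite order and lies in some $\bH_Q(F')$. So $F'$ is not locally finite. After replacing $h$ by a power, the closure of $\langle h\rangle$ is connected, and in positive characteristic it is a torus.

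We claim that it is a torus in characteristic zero as well. Let $\mathbf A=C_{\bH_Q}(h)^\circ$ and $\mathbf N=N_{\bH_Q}(\mathbf A)^\circ$. The group $\Gamma'\cap\mathbf A(F')$ is dense in $\mathbf A$, contains $h$ and lies in $M$. So $\mathbf A$ is abelian, and $\Gamma'\cap\mathbf N(F')$ normalises the centraliser $M$ of this group. Now $N_{\Gamma'}(M)/M$ embeds in $W\le\mathrm{GL}(Y)$, whose abelian subgroups are finitely generated.

Let $\mathbf B\le\mathbf N$ be an $F'$-torus or a one-dimensional unipotent $F'$-group. Then $\mathbf B(F')$ is finitely generated modulo the centraliser of $h$. By Lemma \ref{rank} in the first case, and by divisibility in the second, $\mathbf B$ centralises $h$. Such subgroups generate $\mathbf N$, so $\mathbf N=\mathbf A$. Thus $\mathbf A$ is a Cartan subgroup \cite[12.6]{Bor}, and it is a torus by (A). This proves the claim.

So $h$ lies in a maximal $F'$-torus $\bT$ of $\bH_Q$. The group $\Gamma'\cap\bT(F')$ is dense in $\bT$ and lies in the abelian group $M$. Over a separable closure $F'_{\rm sep}$ the torus $\bT$ is conjugate to the fundamental torus. By (C), the centraliser of a dense subgroup of it is $\bT(F'_{\rm sep})$. Hence $M=\Gamma'\cap\bT(F')$.
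\end{proof}

\begin{prop}\label{phan}
We have $M=T_{\Sigma'}$ for a Phan apartment $\Sigma'$.
\end{prop}
\begin{proof}
The group $\mathrm{Gal}(F'_{\rm sep}/F')$ acts on the Kac-Moody group over $F'_{\rm sep}$. The elements that are non-trivial on $E'$ act through their composite with the linear involution underlying $\theta'$. This action fixes $K'$ and induces the $F'$-structures in (A). It stabilises the twin apartment of $\bT$. Identifying the two halves of that twin apartment by opposition, we obtain a homomorphism to its Weyl group, with finite image $\Lambda$.

Let $R$ be a residue meeting this apartment such that $W_R$ is the smallest parabolic subgroup containing $\Lambda$. Then $R$ is spherical, is defined over $E'$, and is opposite $\theta'R$. So it comes from a Phan residue of $\Delta'_+$, and $\bT\le\bH_R$. We must show that $R$ is a chamber.

Let $\mathbf Z$ be the connected centre of $\bH_R$. The group $N_{\Gamma'}(M)$ normalises $\bT$ and commutes with $\Lambda$. Hence it normalises $W_R$ and $\mathbf Z$. So $Z=\phi^{-1}(\Gamma'\cap\mathbf Z(F'))\le T_\Sigma$ is normal in $N_\Sigma$. An element of $N_{\Gamma'}(M)$ centralising $\phi(Z)$ fixes $y_R$, so it maps into the finite group $W_R$. Therefore the centraliser of $Z$ in $N_\Sigma/T_\Sigma$ is finite.

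Suppose that some root of $\Sigma$ is trivial on $Z$. By Lemma \ref{cent}(iii) infinitely many roots are. Their reflections generate an infinite group centralising $Z$, and it meets $N_\Sigma/T_\Sigma$ in a subgroup of finite index. This is a contradiction.

So (C) gives $C_\Gamma(Z)\le N_\Sigma$. It follows that $\Gamma'_R$ normalises $M$. By density $\bT$ is normal in the reductive group $\bH_R$, and so $R$ is a chamber.
\end{proof}

\begin{prop}\label{walls}
Part {\rm(i)} of the Main Result holds if $F$ is not locally finite.
\end{prop}
\begin{proof}
By (C) and Lemma \ref{cent}, the $Z_\alpha$ are exactly the maximal subgroups of $T_\Sigma$ whose centraliser does not normalise $T_\Sigma$, and $Z_\alpha$ determines $\pm\alpha$. So there is a bijection $\pm\alpha\mapsto\pm\alpha'$ between the walls of $\Sigma$ and of $\Sigma'$ with $\phi(Z_\alpha)=Z_{\alpha'}$.

Use $\phi$ to identify $V=T_\Sigma\otimes\Q=Y\otimes E^1\otimes\Q$ with $T_{\Sigma'}\otimes\Q$. Regard roots as linear maps $V\to E^1\otimes\Q$. The automorphism $\tau=s_\alpha s_{\alpha'}$ of $V$ permutes the kernels of the roots. It is the identity on $\ker\alpha$ and on $V/\ker\alpha$.

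Let $\beta\ne\pm\alpha$ be a root, and write $\tau(\ker\beta)=\ker\gamma$. This space contains $\ker\alpha\cap\ker\beta$ and is different from $\ker\alpha$. So $\gamma$ is proportional to $\beta+x\alpha$ for some $x\in\Q$. The maps $\beta\tau^{-1}$ and $\beta+x\alpha$ agree on $\ker\alpha$ and on $\ker\gamma$, hence on $V$. Thus $\beta\tau^{-k}=\beta+kx\alpha$ is proportional to a root for every $k\in\mathbb Z$. If $x\neq0$, the corresponding hyperplanes of $Y\otimes\mathbb R$ converge to that of $\alpha$, contrary to Lemma \ref{cent}(i). So $x=0$.

Therefore $s_\alpha$ and $s_{\alpha'}$ induce the same permutation of the walls. Both Weyl groups act faithfully on their walls, so $s_\alpha\mapsto s_{\alpha'}$ extends to an isomorphism $\iota$. If $\iota(W_R)=W_{R'}$, then $\phi(Z_R)=Z_{R'}$, and Lemma \ref{cent}(ii) gives $\phi(\Gamma_R)=\Gamma'_{R'}$.
\end{proof}

\section{On the flipflop system}\label{flipflop}

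In characteristic different from $2$ the next result is contained in \cite{GHM}. We combine the filtration of \cite{DM} and \cite{GHM} with an eigenvalue argument due to Brouwer \cite{Bro}.

\begin{prop}\label{connected}
If $G$ is $2$-spherical and $|F|\ge3$, then $\Delta_\theta$ is connected.
\end{prop}
\begin{proof}
Let $R$ be a residue of rank two, a generalised $m$-gon with $m\in\{2,3,4,6\}$. Let $A$ be the set of its chambers of codistance $w_R$. If a panel of $R$ meets $A$, then it meets $A$ in its low chambers. We first show that $A$ is connected.

Suppose that $F$ is infinite. The group $G_R\cap G_{\theta R}$ acts algebraically on $R\times\theta R$, and its orbits are the fibres of $\delta_*$. The stabiliser of a pair at codistance $v$ has dimension $\dim T+\ell(v)$, so the fibre over $w_R$ is open. Thus $A$ is the set of $F$-points of an open subset of the Weil restriction of the flag variety $R$.

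Fix $x\in A$ and a reduced word of length $m$. For $z$ opposite $x$, the gallery of this type from $x$ to $z$ depends algebraically on $z$. The condition that it lies in $A$ is open, and it can be satisfied by Lemma \ref{panel}. So the component of $x$ in $A$ contains all $F$-points of a dense open subset of a rational variety. Any two such sets intersect, so $A$ is connected.

Suppose that $F=\F_q$. A panel meeting $A$ has at least $q^2-q$ of its $q^2+1$ chambers in $A$. This is more than half, which settles the case $m=2$. Let $m\ge3$. If both panels of a chamber meet $A$, then the chamber lies in $A$. Indeed, otherwise it is high in both panels, so its height is at least $\ell(w_R)+m$, while Lemma \ref{panel} bounds it by $\ell(w_R)+2$.

So $A$ is the edge set of an induced subgraph of the incidence graph of $R$, of minimal degree at least $q^2-q$. If this subgraph were disconnected, it would have two eigenvalues that are at least $q^2-q$. By interlacing, so would the incidence graph. But the second largest eigenvalue of the latter is $q$, $q\sqrt2$ or $q\sqrt3$, which is smaller for $q\ge3$.

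By descending to $A$, we see that two chambers of height less than $h$ in a common residue of rank two are joined by a gallery of chambers of height less than $h$. This applies to any two lower neighbours of a chamber of height $h$. Two adjacent chambers of height $h\ge1$ have the same codistance, hence a common descent, and so they have lower neighbours in a common residue of rank two. It follows that a gallery with ends in $\Delta_\theta$ and maximal height $h\ge1$ can be replaced by one of smaller maximal height. Induction on $h$ finishes the proof.
\end{proof}

Without $2$-sphericity, $K$ may split over its torus. This permits partial conjugations, like the twists of Coxeter groups in \cite{BMMN}.

\begin{prop}\label{counter}
Let $q$ be any prime power. Let $G$ be a split Kac-Moody group of rank three over $\F_{q^2}$ whose Cartan matrix has all off-diagonal entries equal to $-2$. Then $K$ has an automorphism $\chi$ such that $\nu\chi$ does not permute $K_1,K_2,K_3$ for any inner automorphism $\nu$. Moreover, $\chi$ does not extend to an automorphism of $G$.
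\end{prop}
\begin{proof}
Here $W=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$, and the incidence graph of the chambers and panels of $\Delta_+$ is a tree. A non-trivial codistance is a reduced palindrome of odd length. Colour a chamber blue if the middle letter of its codistance is $s_2$. Colour a panel blue if it contains a blue chamber. Colour all other vertices red.

By Lemma \ref{panel}, all chambers of a panel that is not a Phan panel have the same middle letter. The chambers of a Phan panel of type $s_i$ have codistance $1$ or $s_i$, and both occur. So the only edges whose ends have different colours join a Phan chamber to its $s_2$-panel. By Lang's theorem $K$ is transitive on $\Delta_\theta$ \cite[Lemma 3.3]{GM}, hence on these edges. Collapsing all other edges yields
\[ K=A*_{T_K}B,\qquad K_1,K_3\le A,\qquad K_2\le B. \]

Let $n_i\in K_i$ represent $s_i$. As $T_K$ is finite, some power $n=(n_1n_3)^k\in A$ with $k\ge1$ centralises $T_K$. Let $\chi$ be the identity on $A$ and conjugation by $n$ on $B$. This is an automorphism, whose inverse is defined in the same way using $n^{-1}$.

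Let $P_i$ be the $s_i$-panel of the fundamental chamber $c$. The group $K_i$ fixes no chamber of $P_i$, so $P_i$ is its only fixed vertex. The fixed vertices of the groups $\chi(K_i)$ are therefore $P_1$, $nP_2$ and $P_3$. These have no chamber in common, since $P_1\cap P_3=\{c\}$ and $c\notin nP_2$. Hence neither an inner automorphism nor an automorphism of $\Delta_+$ carries the triple $(K_i)$ to the triple $(\chi(K_i))$, in any order. Finally, every automorphism of $G$ acts on $\Delta$ by \cite{CM06}, and it preserves $\Delta_+$ after composition with $\theta$ if necessary. So none extends $\chi$.
\end{proof}

\section{Isomorphisms}\label{isos}

By Corollary \ref{parti} and Propositions \ref{torus} and \ref{walls}, applied to $\phi$ or to $\phi^{-1}$, part (i) of the Main Result holds for all fields. By Lemma \ref{stab}, $\Sigma'$ and $\iota$ are uniquely determined by $\Sigma$. From now on $G$ is $2$-spherical. We need three known results.

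\begin{itemize}
\item \emph{Reflection rigidity} \cite[(1.1)]{CM07}. If $(W,S)$ is infinite, irreducible, $2$-spherical and of finite rank, then an isomorphism $W\to W'$ that maps $S$ to reflections maps $S$ to a conjugate of $S'$.
\item \emph{Tits' rigidity theorem} \cite[Chapter 5]{AB}. An automorphism of a thick twin building that fixes a chamber $c$, all its neighbours, and a chamber opposite $c$ is trivial.
\item \emph{The extension theorem} \cite{MR}, \cite{Ron}, \cite[Theorem 5.213]{AB}. Consider two twin buildings of the same $2$-spherical type, belonging to split Kac-Moody groups over fields with at least four elements. Let $E_2(c)$ be the union of the rank two residues containing $c$, and let $d$, $d'$ be opposite $c$, $c'$. Then every isometry $E_2(c)\cup\{d\}\to E_2(c')\cup\{d'\}$ extends to an isometry of the twin buildings.
\end{itemize}

By reflection rigidity, for each $c\in\Delta_\theta$ there is a unique chamber $f(c)\in\Sigma(c)'$ whose walls correspond under $\iota$ to the walls of $c$. This also gives an isomorphism of Coxeter diagrams $\pi_c:S\to S'$. The map $f:\Delta_\theta\to\Delta'_{\theta'}$ is a $\phi$-equivariant bijection, and it restricts to an isomorphism on each Phan apartment.

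\begin{lemma}\label{adjacent}
The map $\pi=\pi_c$ is independent of $c$, and $f$ carries $s$-adjacency to $\pi(s)$-adjacency.
\end{lemma}
\begin{proof}
Let $c$, $e$ be $s$-adjacent Phan chambers, and let $P'$ be the $\pi_c(s)$-panel of $f(c)$. The group $\phi(\Gamma_e)$ stabilises $P'$, so $P'$ contains a chamber $x$ of $\Sigma(f(e))$. For $J=\{s\}$ and $J=\{s,t\}$, the $\pi_c(J)$-residue of $x$ and the $\pi_e(J)$-residue of $f(e)$ have the same stabiliser, by part (i). By Lemma \ref{stab}(iii) they have the same root system.

Let $(\alpha_t)$ and $(\beta_t)$ be the simple roots of $x$ and of $f(e)$, indexed by $S$ through $\pi_c$ and $\pi_e$. Choose $x$ in $P'$ so that $\alpha_s=\beta_s$, and let $r$ be the reflection in this root. A root system of rank two has just two bases containing $\alpha_s$. Hence $\beta_t\in\{\alpha_t,-r\alpha_t\}$ for each $t\ne s$. Suppose that $\beta_t=-r\alpha_t$ and $\beta_u=\alpha_u$, where $t,u\neq s$. Then
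\[ 0\ge\langle\beta_t,\beta_u^\vee\rangle=-\langle\alpha_t,\alpha_u^\vee\rangle+\langle\alpha_t,\alpha_s^\vee\rangle\langle\alpha_s,\alpha_u^\vee\rangle . \]
Both summands are non-negative, so both vanish. As the diagram is connected, the same alternative must hold for all $t\ne s$. The second alternative would make $-r(\alpha_t)_{t\in S}$ the base of a chamber, which is impossible for infinite $W$. So $x=f(e)$ and $\pi_c=\pi_e$.

For $|F|\ge3$, Proposition \ref{connected} now shows that $\pi_c$ is constant. For $|F|=2$ this follows from equivariance, since $K$ is transitive on $\Delta_\theta$.
\end{proof}

We identify $S'$ with $S$ through $\pi$. For a Phan residue $R$, let $R'$ be the residue of the same type that contains $f(R\cap\Delta_\theta)$; we only use this for panels and, with a chosen Phan chamber $c\in R$, for the residue of rank two through $f(c)$.

For a Phan panel $P$, call a bijection $P\to P'$ \emph{admissible} if it is $\phi$-equivariant for $\Gamma_P$ and agrees with $f$ on Phan chambers. Any other chamber $a\in P$ is fixed by $\theta_P$, so it defines a Borel $F$-subgroup of $\bH_P$. Let $V_a\neq1$ be the intersection of $\Gamma$ with the unipotent radical of that subgroup. Then $a$ is the only chamber of $P$ fixed by $V_a$. Hence there is at most one admissible bijection.

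\begin{prop}\label{ranktwo}
Every Phan panel $P$ has an admissible bijection $f_P$. For a residue $R$ of rank two and a Phan chamber $c\in R$, there is a type-preserving isomorphism $g:R\to R'$ which maps $\Sigma(c)\cap R$ onto $\Sigma(f(c))\cap R'$. It equals $f_P$ on each panel $P\subseteq R$ that contains $c$ or a Phan chamber adjacent to $c$ in $R$.
\end{prop}
\begin{proof}
Let $R$ be irreducible. We first find an equivariant isomorphism $g:R\to R'$. If the adjoint group of $\bH_R$ or of $\bH_{R'}$ is isotropic, it is provided by Corollary \ref{local}. Otherwise no Phan panel of $R$ or $R'$ has a high chamber. Then all chambers of $R$ and $R'$ are Phan chambers, and we take $g=f$.

Let $e\in R$ be a Phan chamber with $f(e)\in R'$. By equivariance and Lemma \ref{stab}, the chamber $g(e)$ lies in $\Sigma(f(e))\cap R'$ and is bounded by the same two walls as $f(e)$. So $g(e)$ equals $f(e)$ or is opposite it in $R'$. Replacing $g$ by $g\theta_R$ if necessary, we obtain $g(c)=f(c)$, and then $g$ preserves types. Opposite chambers of $R'$ are not adjacent. So the equality $g(e)=f(e)$ passes from a Phan chamber to its Phan neighbours in $R$. Thus $g$ is admissible on the panels in question. Every panel lies in an irreducible residue of rank two, so $f_P$ always exists.

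Now let $R=P_1\times P_2$ be reducible, where $P_1$ and $P_2$ contain $c$. Put $g=f_{P_1}\times f_{P_2}$. The Phan chambers of $R$ are the pairs of Phan chambers, so $g$ agrees with $f$ on them by Lemma \ref{adjacent}. Let $P\subseteq R$ be a Phan panel parallel to $P_i$, and let $a\in P$ be high. Then $V_a$ is also the group attached to the chamber $\proj_{P_i}a$. So $\phi(V_a)$ stabilises $P'$ and $P_i'$ and fixes $g(a)$. Hence $g(a)=f_P(a)$.
\end{proof}

\begin{proof}[Proof of the Main Result]
It remains to prove (ii). Fix $c\in\Delta_\theta$. The maps $g$ of Proposition \ref{ranktwo} agree on common panels. Together with $\theta c\mapsto\theta'f(c)$ they define a bijection
\[ E_2(c)\cup\{\theta c\}\to E_2(f(c))\cup\{\theta'f(c)\}. \]
This is an isometry. Indeed, distances between two residues through $c$ are computed from the projections onto their intersection. The codistance from $x\in R$ to $\theta c$ is determined by the distance from $x$ to $\theta_Rc$, the chamber of $\Sigma(c)\cap R$ opposite $c$. As $|E|,|E'|\ge4$, the map extends to an isometry $\psi_c:\Delta\to\Delta'$. By Tits' rigidity theorem, $\psi_c$ is the only isometry that equals $f_P$ on each panel $P\ni c$ and sends $\theta c$ to $\theta'f(c)$.

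We have $f_P\theta_P=\theta_{P'}f_P$, because $\theta_P$ fixes the high chambers and sends a Phan chamber $a$ to the other chamber of $\Sigma(a)\cap P$. So $\theta'\psi_c\theta$ has the properties that characterise $\psi_c$, and $\psi_c\theta=\theta'\psi_c$. The same characterisation gives
\[ \psi_{kc}=\phi(k)\,\psi_c\,k^{-1}\qquad(k\in\Gamma). \]

Let $e$ be a Phan chamber adjacent to $c$. By Proposition \ref{ranktwo}, $\psi_c$ equals $f_P$ on each panel $P\ni e$. Moreover $\psi_c(\theta e)=\theta'f(e)$. Hence $\psi_e=\psi_c$.

If $|F|\ge3$, then $\psi=\psi_c$ is independent of $c$ by Proposition \ref{connected}, and the displayed formula says that $\psi$ is equivariant. Any other equivariant isomorphism maps each $\Sigma$ to $\Sigma'$ and induces $\iota$, by Lemma \ref{stab}. So it agrees with $f$ on $\Delta_\theta$, is admissible on Phan panels, and sends $\theta c$ to $\theta'f(c)$. Thus it equals $\psi$. If $|F|=2$, let $c$ be the fundamental chamber and $\psi=\psi_c$. Then $\psi_{kc}=\psi_c$ for all $k\in T_KK_s$, which gives the asserted equivariance.

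Finally, $\psi$ conjugates root groups onto root groups, as these are determined by the twin building. By Hua's theorem, each $f_P$ is therefore a semilinear map of projective lines, relative to some field isomorphism $E\to E'$. Since $f_P\theta_P=\theta_{P'}f_P$, this field isomorphism commutes with the involutions. Hence $E/F\cong E'/F'$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The group $G_{\rm ad}$ acts faithfully on $\Delta$, and the kernel of $G\to G_{\rm ad}$ is central. It is generated by the root groups and the adjoint torus. By Tits' rigidity theorem, the adjoint torus consists of all automorphisms that fix the twin apartment of $c$ and $\theta c$ chamberwise and act projectively on the panels through $c$. So conjugation by $\psi$ maps $G_{\rm ad}$ onto $G'_{\rm ad}$. If $|F|\ge3$, it sends the image of each $k\in\Gamma$ to the image of $\phi(k)$.
\end{proof}

\end{document}
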